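\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\ints{{\mathbb Z}}
\def\rats{{\mathbb Q}}
\def\proj{{\mathbb P}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\CV}{CV}
\def\mc#1{\mathcal{#1}}
\def\ol#1{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainresult}{Theorem \ref{Tmain}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Bad reduction of Galois covers with a split fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ihara asked whether a Galois cover of a $p$-adic curve with good reduction must itself have good reduction, provided that a rational base point splits completely and the absolute ramification index is less than $p-1$. We show that the answer is negative for every odd $p$. In fact, \emph{every} curve with algebraic coefficients and a rational point is a quotient of a three-point Galois cover, with prime-to-$p$ branching, that splits at the standard tangential base point. Consequently every such curve is dominated by an \'etale cover of a Fermat curve with good reduction in which a rational point splits completely. We also give a family of counterexamples with alternating Galois groups.
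\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $p$ be an odd prime, let $k$ be an algebraically closed field of characteristic $p$, and let $K$ be a finite extension of $K_0=\Frac(W(k))$, of degree $e(K)$. We consider Galois covers $Y\to X$ of curves over $K$ with prime-to-$p$ ramification indices, where $X$ and the branch locus have good reduction. If such a cover lifts a tame cover in characteristic $p$, then every integral base point splits completely in it, by Hensel's lemma. Ihara \cite{Ih} asked about the converse: \emph{if $e(K)<p-1$, does the splitting of one rational base point force good reduction?} He proved that it does for solvable Galois groups, and expected that it does in general. We follow the account in \cite[\S1]{Ob}, where the question is stated for three-point covers (covers of $\proj^1$ that are \'etale over $U=\proj^1\setminus\{0,1,\infty\}$).

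We show that the converse fails, and that no condition at all on the reduction of a quotient of $Y$ follows from the splitting. Call a three-point Galois cover of the $t$-line \emph{tangentially split} if all the Puiseux expansions at $t=\infty$ of the functions on it have coefficients in $K$ (Definition \ref{Dsplit}). Write $F$ for the field of elements of $K$ that are algebraic over $\rats$. The following is proved, in a slightly more precise form, in \S\ref{Sbad}.

\begin{mainresult}
Let $C$ be any curve over $F$ with an $F$-rational point. Then there is a three-point $G$-cover $Y\to\proj^1$, defined over $K$ as a $G$-cover, that has prime-to-$p$ ramification indices, is tangentially split, and satisfies $Y/H\cong C_K$ for some $H\leq G$.
\end{mainresult}

There is no hypothesis on $e(K)$ or on the reduction of $C$. The theorem also gives covers that split at ordinary base points (Corollary \ref{Cihara}). Namely, $C_K$ is dominated by a Galois cover of each of the following kinds:
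\begin{enumerate}[(i)]
\item a three-point cover in which a point of $U(K)$ splits completely;
\item an \'etale cover of a Fermat curve with good reduction in which a $K$-point splits completely;
\item a cover of any given curve with good reduction in which any given $K$-point splits completely, branched only along an \'etale divisor that avoids this point modulo $p$.
\end{enumerate}
Taking $K=K_0$, and for $C$ an elliptic curve with multiplicative reduction, we obtain a negative answer to Ihara's question for every odd $p$. (For $p=2$ the hypothesis $e(K)<p-1$ is never satisfied.)

Statement (i) answers the question as it is worded in \cite{Ob}, but it is the weakest of these statements, because the split point is close to $\infty$. Without an integrality condition on the base point, counterexamples are easy to find (Remark \ref{Rintegral}). The base points in Theorem \ref{Tmain}, (ii) and (iii) are all integral. We do not settle the special case in which the base curve is $U$ itself and the base point is an integral point rather than a tangential one; see Remark \ref{Ropen}.

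The known positive results concern restricted Galois groups. Besides Ihara's theorem, there is the criterion of Raynaud \cite{Ra:sp} and Obus \cite{Ob}: a three-point $G$-cover over $K$ has potentially good reduction if $G$ has a cyclic $p$-Sylow subgroup and $e(K)$ is less than the number of conjugacy classes of elements of order $p$. Ihara's question is proposed in \cite[\S5]{Ob} as a setting in which to extend those methods to all groups. The wider aim is to describe fundamental groups in characteristic $p$. A positive answer would have identified the fundamental group of the special fiber with the largest quotient of the geometric fundamental group in characteristic zero on which inertia acts trivially. We show in Appendix \ref{Agroup} that the map between these two groups can have infinite kernel.

Theorem \ref{Tmain} refines Belyi's theorem \cite{Be1}. Buonerba \cite[Theorem B]{Bu} has recently constructed Belyi maps with all ramification indices dividing $12$, so for $p\geq5$ the existence of Belyi maps with prime-to-$p$ indices is known. What is new here is the splitting. For this we need maps with a single pole, and our construction is independent of \cite{Bu}. The passage from Belyi maps to \'etale covers of Fermat curves is standard; see \cite{BT}.

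\subsection{Plan of the proof}\label{Splan}
Suppose that a Belyi map has a single pole, of order $D$ prime to $p$. Its Galois closure is tangentially split as soon as the valuation of its leading coefficient is divisible by $D$ (\S\ref{Ssplit}). In \S\ref{Spoly} we adapt Belyi's algorithm so that it uses only polynomials with prime-to-$p$ ramification indices. This produces a map with a single pole, but gives no control of the leading coefficient.

The main step, in \S\ref{Strees}, is to construct a Belyi polynomial $Q=\prod(1-x/\xi_i)^{a_i}$ over $\rats_p$, of degree $M$, whose leading coefficient has valuation exactly $-rM$. Here $r$ can be any positive integer divisible by $p$ but not by $p^2$. Composing with $Q$, for a suitable $r$, corrects the leading coefficient (\S\ref{Sbad}).

These polynomials are the trees of diameter four, whose arithmetic was studied by Zapponi \cite{Za}. We use the equations and the Jacobian computation of \cite[Propositions 4.1 and 6.1]{Za}. The idea of choosing the roots first and reading off the exponents as residues comes from \cite{Be2} and \cite[\S4.3.3]{Za}. We treat the exponents as $p$-adic variables, place the roots at three different distances from the critical point, and solve the condition on the leading coefficient exactly before making the exponents integers. In \S\ref{Sexamples} we show that $Q$ already gives a counterexample, with alternating Galois group.

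\subsection{Notation}
The symbols $p$, $k$, $K_0$, $K$, $F$ and $U$ keep the meanings above. The valuation ring of $K$ is $R$, and its valuation $v$ is normalized by $v(p)=1$. If $p\nmid m$, then $K$ contains the $m$th roots of unity, and every unit of $R$ is an $m$th power.

Curves are smooth, projective and geometrically connected. A cover is \emph{$p$-tame} if all its ramification indices are prime to $p$. For a polynomial, this includes the condition that the degree be prime to $p$. Compositions of $p$-tame covers are $p$-tame. The set of finite critical values of a nonconstant polynomial $g$ is $\CV(g)$, so that
\[
\CV(g\circ h)=\CV(g)\cup g(\CV(h)).
\]
We call $g$ a \emph{Belyi polynomial} if $\CV(g)\subseteq\{0,1\}$.

As in \cite[\S3]{Ob}, a $G$-cover $Y\to X$ has \emph{potentially good reduction} if, over some finite extension of $K$, the curve $Y$ has a smooth $G$-equivariant model on which the ramification points have distinct specializations. Otherwise it has \emph{bad reduction}.

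\section{Split covers}\label{Ssplit}

Let $\Omega=\bigcup_{p\nmid m}K((t^{-1/m}))$. This is a Galois extension of $K((t^{-1}))$, and its only subextension of degree $m$ is $K((t^{-1/m}))$.

\begin{defn}\label{Dsplit}
A point $b\in X(K)$ \emph{splits completely} in a cover $f:Y\to X$ if $f^{-1}(b)$ consists of $\deg f$ distinct $K$-points. A three-point Galois cover $Y\to\proj^1$ over $K$ is \emph{tangentially split} if $K(Y)$ embeds in $\Omega$ over $K(t)$.
\end{defn}

The field $\Omega$ is unchanged when $t$ is multiplied by a unit of $R$. It thus represents the base point given by a tangent vector at $\infty$ that is integral and nonzero modulo the maximal ideal. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, the lifts of tame Galois covers of $U_k$ are tangentially split.

\begin{lemma}\label{Llead}
Let $C$ be a curve over $K$, let $P\in C(K)$, and let $z$ be a uniformizer at $P$. Let $\beta:C\to\proj^1$ be a $p$-tame three-point cover whose only pole is $P$, and write $\beta=cz^{-D}(1+O(z))$. If $v(c)\in D\ints$, then the Galois closure of $\beta$ is a $p$-tame three-point $G$-cover, defined over $K$ as a $G$-cover, and it is tangentially split.
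\end{lemma}

\begin{proof}
As $p\nmid D$, the constant $c$ is a $D$th power in $K$. Hence $1/\beta=s^D$ for some uniformizer $s$ of $K[[z]]$. Put $t=\beta$. Since $P$ is the only pole,
\[
K(C)\otimes_{K(t)}K((t^{-1}))=K((s))=K((t^{-1/D})).
\]
This field is Galois over $K((t^{-1}))$, so the Galois closure $L$ of $K(C)/K(t)$ embeds in it. In particular $K$ is algebraically closed in $L$. The ramification indices of $L/K(t)$ are least common multiples of ramification indices of $\beta$.
\end{proof}

\begin{prop}\label{Ppullback}
Let $Y\to\proj^1$ be a tangentially split, $p$-tame three-point Galois cover, and let $m$ be a prime-to-$p$ multiple of its ramification indices. Let $w$ be a function on a curve $X$ over $K$, with a pole at $b\in X(K)$. Map $X$ to $\proj^1$ by $t=w^m$, and let $Z$ be a component of the normalization of $Y\times_{\proj^1}X$.

Then $Z\to X$ is a $p$-tame Galois cover of curves in which $b$ splits completely. It is \'etale except possibly at the zeros of $w^m-1$ whose order is not divisible by $m$.
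\end{prop}

\begin{proof}
The closure of $K(Y)$ in $\Omega$ has degree dividing $m$ over $K((t^{-1}))$, so it lies in $K((t^{-1/m}))$. The completion of $K(X)$ at $b$ contains $K((w^{-1}))=K((t^{-1/m}))$. Therefore $b$ splits completely. In particular $Z$ has a $K$-point, so it is geometrically connected. The assertions about ramification follow from Abhyankar's lemma.
\end{proof}

\begin{remark}\label{Rintegral}
Let $h$ be any Belyi polynomial over $K$ of degree $D$ prime to $p$, with leading coefficient $c$. The local argument in Lemma \ref{Llead} shows that the point $cw_0^D$ splits completely in $h$ for all $w_0\in K$ close enough to $\infty$. This applies even to a suitable multiple of $x^p(1-x)$. So a split point near a branch point says little unless its position is controlled. The difficulty is to arrange that $D$ divides $v(c)$.
\end{remark}

\section{Belyi polynomials with prime-to-$p$ ramification}\label{Spoly}

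The goal of this section is Proposition \ref{Ptame}. The two inductions are those of \cite{Be1}, but the polynomials used there are not $p$-tame in general and must be replaced.

\begin{lemma}\label{Lirrational}
For every finite set $S\subset\ol{\rats}$ there is a $p$-tame polynomial $g\in\rats[x]$ with $g(S)\cup\CV(g)\subset\rats$.
\end{lemma}

\begin{proof}
We may assume that $S$ is Galois stable. We use induction on the size $l$ of $S'=S\setminus\rats$. If $l=0$, take $g=x$. Otherwise $l\geq2$. For $s\in S'$, let $L_s$ be the polynomial of degree $l-1$ that equals $1$ at $s$ and vanishes on the rest of $S'$. For an integer $N\geq1$ and $a\notin S'$, set
\[
u_a(x)=\sum_{s\in S'}(s-a)^{-N}L_s(x),\qquad h(x)=(x-a)^Nu_a(x).
\]
Then $h(S')=\{1\}$ and $h(a)=0$, and $h\in\rats[x]$ if $a\in\rats$. Also
\[
h'=(x-a)^{N-1}W_a,\qquad W_a=Nu_a+(x-a)u_a'.
\]

Fix $s_0\in S'$. The coefficients of $(s_0-a)^NW_a$ are rational functions of $a$ that are regular at $a=s_0$. At $a=s_0$ this polynomial becomes $NL_{s_0}+(x-s_0)L_{s_0}'$. For large $N$ the latter has degree $l-1$ and simple roots, because $L_{s_0}$ does, and it does not vanish at $s_0$. Since $p\geq3$, we can fix such an $N$ with $p\nmid N(N+l-1)$. For all but finitely many $a$, the polynomial $W_a$ then has degree $l-1$, has simple roots, and does not vanish at $a$. Fix such an $a$ in $\rats$.

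The ramification indices of $h$ are $N$ at $a$, $2$ at each root of $W_a$, and $N+l-1$ at $\infty$. So $h$ is $p$-tame. The Galois stable set $h(S)\cup\CV(h)$ has at most $l-1$ irrational elements, since these are values of $h$ at roots of $W_a$. Compose $h$ with the polynomial that the induction hypothesis gives for this set.
\end{proof}

\begin{lemma}\label{Lthree}
Any three rational numbers are mapped into $\{0,1\}$ by some $p$-tame Belyi polynomial $h\in\rats[x]$.
\end{lemma}

\begin{proof}
We may assume that the three numbers are distinct. Make an affine change of variable that sends the middle one to $0$, and sends to $1$ an outer one that is $p$-adically at least as close to the middle one as the other is. The numbers are then $0$, $1$ and $1/\lambda$, with $\lambda<0$ and $v(\lambda)\geq0$.

Suppose first that $\lambda\not\equiv0,1\pmod p$. Write $\lambda=-a/b$ with $a,b$ coprime positive integers. Then $p\nmid ab(a+b)$. The polynomial $h=(1-x)^a(1-\lambda x)^b$ has only one critical point that is not a root, namely a simple one at $x=0$. So $h$ is as required.

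Now suppose that $\lambda\equiv0$ or $1\pmod p$. For a parameter $\epsilon$, put
\[
q(z)=(\epsilon+z)(\epsilon+2z),\qquad
\Delta=q(\lambda)-q(1)=(\lambda-1)(3\epsilon+2\lambda+2),
\]
\[
a=\frac{\epsilon\,q(\lambda)}{\Delta},\qquad b=-\frac{\epsilon\,q(1)}{\lambda\Delta},\qquad e_j=a+b\lambda^j.
\]
Then $e_1=\epsilon$ and $aq(1)+b\lambda q(\lambda)=0$. Since $zq(z)=\epsilon^2z+3\epsilon z^2+2z^3$, the second identity reads
\begin{equation}\label{Ecubic}
e_1^3+3e_1e_2+2e_3=0.
\end{equation}

We claim that $\epsilon\in\rats$ can be chosen so that $a,b>0$ and so that $a$, $b$ and $a+b+2$ are $p$-adic units. By weak approximation, it suffices to satisfy the real and the $p$-adic conditions separately.

For the real condition, consider the zero $\epsilon_0=-2(\lambda+1)/3$ of $\Delta$. It is nonzero because $\lambda\neq-1$. At $\epsilon_0$ we have $q(\lambda)=q(1)=(1-2\lambda)(4-2\lambda)/9>0$. Thus $a$ has a simple pole at $\epsilon_0$, and tends to $+\infty$ from one side. From that side $b=(\epsilon-a)/\lambda$ also tends to $+\infty$.

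For the $p$-adic condition, take $\epsilon=\lambda-1$. This gives
\[
a=\frac{(2\lambda-1)(3\lambda-1)}{5\lambda-1},\qquad b=-\frac{\lambda+1}{5\lambda-1}.
\]
Modulo $p$, the pair $(a,b)$ is $(-1,1)$ if $\lambda\equiv0$, and $(1/2,-1/2)$ if $\lambda\equiv1$. In both cases $a+b+2\equiv2$. The claim follows.

Fix such an $\epsilon$, and let $d$ be the least common denominator of $a$ and $b$, so that $p\nmid d$. Consider the power series
\[
\phi=(1-x)^{-a}(1-\lambda x)^{-b}=\exp\Big(\sum_{j\geq1}e_jx^j/j\Big).
\]
Its coefficient of $x^3$ is $(e_1^3+3e_1e_2+2e_3)/6$, which vanishes by (\ref{Ecubic}). Let $A$ be the sum of the terms of $\phi$ of degree at most $2$. Then
\[
h=A^d(1-x)^{da}(1-\lambda x)^{db}
\]
is a nonconstant polynomial over $\rats$, and $h=(A/\phi)^d=1+O(x^4)$.

If $h$ has $\rho\leq4$ distinct roots, then the numerator of $h'/h$ has degree $\rho-1$ and is divisible by $x^3$. So $\rho=4$, and $0$ is the only critical point that is not a root. In particular $A$ has two distinct roots, different from $1$ and $1/\lambda$. The ramification indices of $h$ are therefore $d,d,da,db$ above $0$, then $4$ at $x=0$ (where $h=1$), and $d(a+b+2)$ at $\infty$. All are prime to $p$.
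\end{proof}

For instance, for $p=3$ and $\lambda=-3$, the choice $\epsilon=1$ gives $h=(1+x+4x^2)^2(1-x)^5(1+3x)$.

\begin{prop}\label{Ptame}
For every finite set $S\subset\ol{\rats}$ there is a $p$-tame Belyi polynomial $g\in\rats[x]$ with $g(S)\subseteq\{0,1\}$.
\end{prop}

\begin{proof}
By Lemma \ref{Lirrational} we may assume that $S\subset\rats$. If $|S|\leq2$, a linear polynomial works. Otherwise let $h$ be given by Lemma \ref{Lthree} for three elements of $S$. The set $h(S)\cup\{0,1\}$ contains $\CV(h)$ and is smaller than $S$, so we conclude by induction.
\end{proof}

\section{Trees of diameter four}\label{Strees}

In this section $n=5$ if $p\neq5$, and $n=7$ if $p=5$. For distinct nonzero $x_1,\ldots,x_n$, define $\alpha_1,\ldots,\alpha_n$ by
\begin{equation}\label{Eresidue}
\frac{x^{n-1}}{\prod_i(x-x_i)}=\sum_i\frac{\alpha_i}{x-x_i},
\qquad\text{that is,}\qquad
\alpha_i=\frac{x_i^{n-1}}{\prod_{j\neq i}(x_i-x_j)}.
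\end{equation}
Expanding at $\infty$ and at $0$ gives
\begin{equation}\label{Emoments}
\sum_i\alpha_i=1,\qquad\sum_i\alpha_ix_i^{-j}=0\quad(1\leq j\leq n-1).
\end{equation}
We first solve our problem with $p$-adic exponents.

\begin{lemma}\label{Lpadic}
Let $N>r>0$ be integers with $v(r)=1$. There are distinct $x_1=1,x_2,\ldots,x_n\in\ints_p$, with valuations $0,1,1,N,\ldots,N$ and with $v(x_2-x_3)=2$, such that all the $\alpha_i$ are units and
\[
\sum_i\alpha_iv(x_i)=r.
\]
\end{lemma}

\begin{proof}
Let $y_0=-r/(2p)\in\ints_p^\times$. Let $\Lambda$ be the ring of fractions $A(y)/B(y)$ with $A,B\in\ints_p[y]$ and $B(y_0)\in\ints_p^\times$. Define elements of $\Lambda$ by
\[
x_1=1,\quad x_2=py,\quad x_3=py+p^2,\quad x_4=p^N,\quad x_5=p^N+p^{4N-2},
\]
and, if $n=7$, by $x_6=-x_4$ and $x_7=-x_5$. Note that $N>r\geq3$. Each $x_i$, and each difference $x_i-x_j$ with $i\neq j$, is a power of $p$ times a unit of $\Lambda$. We write $v$ for the exponent of this power.

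The $\alpha_i$ are units of $\Lambda$. This is clear for $i=1$. For $i=2,3$, the denominator in (\ref{Eresidue}) has valuation
\[
0+2+(n-3)=n-1.
\]
For $i\geq4$, it has valuation
\[
0+1+1+(4N-2)+(n-5)N=(n-1)N.
\]
In both cases this is the valuation of the numerator.

Next, for $i=4$, and also for $i=6$ if $n=7$, we have
\[
\frac{\alpha_{i+1}}{\alpha_i}=-\Big(\frac{x_{i+1}}{x_i}\Big)^{n-1}\prod_{j\neq i,i+1}\frac{x_i-x_j}{x_{i+1}-x_j}.
\]
Each fraction on the right lies in $1+p^{3N-2}\Lambda$, because $v(x_{i+1}-x_i)=4N-2$ while the other valuations involved are at most $N$. Hence $\sum_{i\geq4}\alpha_i\in p^{3N-2}\Lambda$. Moreover
\[
\alpha_1=\prod_{j\geq2}(1-x_j)^{-1}\equiv1+2py\pmod{p^2\Lambda}.
\]
Using $\sum_i\alpha_i=1$, we obtain
\[
\Phi(y):=\sum_i\alpha_iv(x_i)=1-\alpha_1+(N-1)\sum_{i\geq4}\alpha_i\equiv-2py\pmod{p^2\Lambda}.
\]
Thus $(\Phi(y)-r)/p$ lies in $\Lambda$ and is congruent to $-2(y-y_0)$ modulo $p$. By Hensel's lemma, applied to its numerator, it has a zero in $y_0+p\ints_p$. Evaluation at this zero is a homomorphism $\Lambda\to\ints_p$, and it yields the required points.
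\end{proof}

\begin{prop}\label{Ptree}
Let $r$ be a positive integer with $v(r)=1$. There are positive integers $a_1,\ldots,a_n$, with sum $M$, and distinct nonzero algebraic numbers $\xi_1=1,\xi_2,\ldots,\xi_n\in\rats_p$, such that
\[
Q(x)=\prod_{i=1}^n(1-x/\xi_i)^{a_i}
\]
has the following properties.
\begin{enumerate}[(i)]
\item $Q$ is a $p$-tame Belyi polynomial with $Q(0)=1$ and $Q(1)=0$. Its only ramification point above $1$ is $0$, with index $n$.
\item The leading coefficient of $Q$ has valuation $-rM$.
\item We have $v(\xi_2)=v(\xi_3)=1$ and $v(\xi_2-\xi_3)=2$.
\item $M$ is odd and $\gcd(a_1,\ldots,a_n)=1$.
\end{enumerate}
Moreover, $M$ can be taken arbitrarily large.
\end{prop}

\begin{proof}
Choose $N>r$, take $x_i$ and $\alpha_i$ from Lemma \ref{Lpadic}, and put $\nu_i=v(x_i)$. Consider the system
\begin{equation}\label{Esystem}
\sum_{i=1}^n\gamma_i\xi_i^{-j}=0\qquad(1\leq j\leq n-1)
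\end{equation}
in the unknowns $\xi_2,\ldots,\xi_n$, with $\xi_1=1$ and with parameters $\gamma_1,\ldots,\gamma_n$. By (\ref{Emoments}), it has the solution $\xi_i=x_i$ when $\gamma_i=\alpha_i$ for all $i$.

The Jacobian matrix is $(-j\gamma_i\xi_i^{-j-1})$, with $1\leq j\leq n-1$ and $2\leq i\leq n$. By Vandermonde's formula, it is invertible whenever the $\gamma_i$ are nonzero and the $\xi_i$ are distinct and nonzero. The $p$-adic implicit function theorem therefore gives an open neighborhood $V\subseteq(\ints_p^\times)^n$ of $(\alpha_i)$ with the following property. For each $\gamma\in V$, the system (\ref{Esystem}) has a solution over $\rats_p$ with
\[
v(\xi_i)=\nu_i\qquad\text{and}\qquad v(\xi_i-\xi_j)=v(x_i-x_j)\quad\text{for all }i\neq j.
\]

Let $\mc{L}$ be the affine space over $\rats$, of dimension $n-2$, defined by
\[
\sum_i\gamma_i=1,\qquad\sum_i\nu_i\gamma_i=r.
\]
It has the $\rats_p$-point $(\alpha_i)\in V$. It has a real point with positive coordinates, because $\nu_1=0<r<N=\nu_4$. It also has the $2$-integral point $(1-r,r,0,\ldots,0)$. By weak approximation, there are infinitely many $\gamma\in\mc{L}(\rats)\cap V$ whose coordinates are positive and $2$-integral. These points lie in a bounded real region, so their denominators are unbounded.

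Choose one of them, let $M$ be the least common denominator of its coordinates, and put $a_i=M\gamma_i$. Then $\sum a_i=M$, property (iv) holds, and $p\nmid Ma_1\cdots a_n$. Let $(\xi_i)$ be the solution of (\ref{Esystem}) given above, so that (iii) holds. It is a nonsingular solution of $n-1$ equations over $\rats$ in $n-1$ unknowns. Hence the $\xi_i$ are algebraic.

By (\ref{Esystem}), the function $Q'/Q=\sum a_i/(x-\xi_i)$ vanishes to order at least $n-1$ at $0$. Its numerator has degree $n-1$, so
\[
\frac{Q'}{Q}=\frac{Mx^{n-1}}{\prod_i(x-\xi_i)}.
\]
Thus $Q$ has ramification index $a_i$ at $\xi_i$, index $n$ at $0$, and index $M$ at $\infty$, and it is unramified elsewhere. This proves (i). Finally, the leading coefficient of $Q$ has valuation $-\sum a_i\nu_i=-rM$, which is (ii).
\end{proof}

\section{Bad reduction}\label{Sbad}

We now prove the main theorem. Its last assertion is needed only in the appendix.

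\begin{theorem}\label{Tmain}
Let $C$ be a curve over $F$, and let $P\in C(F)$. There is a $p$-tame three-point cover $\beta:C\to\proj^1$ over $F$, whose only pole is $P$, such that the Galois closure $Y\to\proj^1$ of $\beta_K$ is a $p$-tame three-point $G$-cover, defined over $K$ as a $G$-cover, and tangentially split.

Given a real valuation $\nu$ of $K(C)$ extending $v$, one can also require that $\nu(\beta)<0$.
\end{theorem}

\begin{proof}
Let $g_C$ be the genus of $C$, and choose $d_0\geq2g_C+2$ prime to $p$. For every geometric point $P'\neq P$, Riemann--Roch shows that the sections of $\mc{O}(d_0P)$ surject onto $\mc{O}_{P'}/\mathfrak m_{P'}^3$. So the sections that are constant modulo $\mathfrak m_{P'}^3$ form a subspace of codimension $2$. As $P'$ varies, these subspaces stay inside a proper closed subset. Since $F$ is infinite, there is thus a function $\beta_0\in F(C)$ whose only pole is $P$, of order $d_0$, and whose other ramification indices are at most $2$. In particular $\beta_0$ is $p$-tame. Fix a uniformizer $z\in F(C)$ at $P$, and scale $\beta_0$ so that $\beta_0=z^{-d_0}(1+O(z))$.

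The finite branch points of $\beta_0$ are algebraic numbers. Let $g$ be a polynomial given by Proposition \ref{Ptame} for this set, and put $\beta_1=g\circ\beta_0$. This is a $p$-tame three-point cover whose only pole is $P$, and
\[
\beta_1=cz^{-d}(1+O(z)),\qquad\text{with }c\in\rats^\times\text{ and }p\nmid d.
\]
By the Chinese remainder theorem, there are arbitrarily large integers $r$ with
\[
r\equiv p\pmod{p^2},\qquad r\equiv v(c)\pmod d.
\]
For such an $r$, take $Q$ from Proposition \ref{Ptree}, and set $\beta=Q\circ\beta_1$. The coefficients of $Q$ lie in $F$, and $Q$ maps $\{0,1\}$ to itself. So $\beta$ is a $p$-tame three-point cover over $F$. Its only pole is $P$, of order $Md$. Its leading coefficient at $P$ has valuation
\[
-rM+Mv(c)=M(v(c)-r)\in Md\,\ints.
\]
Lemma \ref{Llead} now gives the first assertion.

For the second, note that $B=\sup_{a\in K}\nu(\beta_1-a)$ is finite. Otherwise $\beta_1$ would be a limit of elements of the complete field $K$, and so would be constant. Then
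\[
\nu(\beta)=-rM+\sum_ia_i\,\nu(\beta_1-\xi_i)\leq M(B-r),
\]
and it suffices to take $r>B$.
\end{proof}

\begin{corollary}\label{Cihara}
Let $C$ be a curve over $F$ with an $F$-point. Then $C_K$ is dominated by a Galois cover, defined over $K$ together with its automorphisms, of each of the following kinds.
\begin{enumerate}[(i)]
\item A $p$-tame three-point cover in which some point of $U(K)$ splits completely.
\item An \'etale cover of the Fermat curve $T_0^m+T_1^m=T_2^m$, for some $m\geq4$ prime to $p$, in which the $K$-points with $T_2=0$ split completely.
\item A $p$-tame cover of $X$ in which $b$ splits completely, where $X$ is any given curve with a smooth projective model $\mc{X}$ over $R$, and $b\in X(K)$ is any given point. The cover is \'etale outside a divisor of $\mc{X}$ that is finite \'etale over $R$ and disjoint from the closure of $b$.
\end{enumerate}
If $C$ is the elliptic curve $y^2=x(x-1)(x-p)$, then none of the covering curves has potentially good reduction.
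\end{corollary}

\begin{proof}
Take $Y$ from Theorem \ref{Tmain}, and let $m\geq4$ be a prime-to-$p$ multiple of its ramification indices. In each case we apply Proposition \ref{Ppullback}. The resulting curve $Z$ dominates $Y$, and hence $C_K$.

(i) Take for $X$ the $w$-line. Since $\infty$ splits completely in $Z$, so does every $w_0\in K$ close enough to $\infty$, by the inverse function theorem. The fiber of the Galois cover $Y\to\proj^1$ above $w_0^m\in U(K)$ then contains a $K$-point, so $w_0^m$ splits completely in $Y$.

(ii) Take $w=T_0/T_2$. Its poles are the points with $T_2=0$, and these are $K$-rational because $p\nmid2m$. Since $w^m-1=-(T_1/T_2)^m$, the cover $Z\to X$ is \'etale.

(iii) Let $\sigma\subset\mc{X}$ be the closure of $b$, and let $d>2g_X$ be prime to $p$. Choose a section of $\mc{O}(d\sigma)$ on the special fiber with a pole of exact order $d$. It lifts to a section $w$ over $\mc{X}$, because $H^1$ vanishes. Then $w$ defines a finite flat map $\mc{X}\to\proj^1_R$, whose reduction is separable because $p\nmid d$. After adding a suitable element of $R$ to $w$, we may assume that the reduction is \'etale above the $m$th roots of unity. The divisor $w^m=1$ then has the stated properties.

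Finally, if a curve with potentially good reduction dominates an elliptic curve, then that elliptic curve is an isogeny factor of its Jacobian. It therefore has potentially good reduction \cite{ST}. But $y^2=x(x-1)(x-p)$ has multiplicative reduction.
\end{proof}

\begin{remark}
For (i) and (ii), the residue field needs to be large only so that finitely many units, including $\pm1$, have all their roots of certain prime-to-$p$ orders. So when $C$ and $P$ are defined over $\rats$, these examples exist over a finite unramified extension of $\rats_p$.
\end{remark}

\begin{remark}\label{Ropen}
For $X=\proj^1$, Corollary \ref{Cihara} (iii) gives counterexamples that are branched only at the $m$th roots of unity and split at the integral point $\infty$. The integer $m$ depends on $C$, and our method does not reduce the number of branch points to three. We do not know whether a three-point cover over $K_0$ in which a point of $U(W(k))$ splits completely can have bad reduction.
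\end{remark}

\section{Examples}\label{Sexamples}

Ihara's theorem excludes solvable counterexamples. The polynomials of \S\ref{Strees} give counterexamples whose Galois groups are simple.

\begin{prop}\label{Palt}
For infinitely many $M$, there is a $p$-tame three-point $A_M$-cover, defined over $K_0$ as an $A_M$-cover, that is tangentially split and has bad reduction.
\end{prop}

\begin{proof}
Take $Q$ from Proposition \ref{Ptree}, with $r=p$ and $M\geq n+3$. By Lemma \ref{Llead} with $z=1/x$, its Galois closure $Y\to\proj^1$ is a tangentially split, $p$-tame $G$-cover over $K_0$. The group $G\leq S_M$ is generated by an $M$-cycle and an $n$-cycle, the inertia generators at $\infty$ and $1$. Both are even, so $G\leq A_M$.

Suppose that $G$ is imprimitive. Then $Q=Q_1\circ Q_2$ over an algebraic closure, with polynomials $Q_1$ and $Q_2$ of degree greater than $1$. Assume that $Q_1$ is ramified at a point $u$ above $1$. Then $Q$ is ramified at every point of $Q_2^{-1}(u)$, so $Q_2^{-1}(u)=\{0\}$. This makes $n$ a product of two integers greater than $1$, which is false. Hence $\CV(Q_1)\subseteq\{0\}$, and $Q_1$ is a constant times a power of a linear polynomial. Then $\deg Q_1$ divides every $a_i$, contrary to Proposition \ref{Ptree} (iv).

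So $G$ is primitive, and it contains a cycle of prime length $n\leq M-3$. By Jordan's theorem \cite[Theorem 13.9]{Wi}, $G=A_M$.

Suppose now that the cover has potentially good reduction, with smooth model $\mc{Y}$. Let $H\leq G$ be the subgroup for which $Y/H$ is the $x$-line. Then $\mc{Y}/H$ is a smooth model of the $x$-line \cite[Appendice]{Ra:pg}. Every point of $Y$ above $\infty$, $\xi_1$, $\xi_2$ or $\xi_3$ is a ramification point of $Y\to\proj^1$. So these four points have distinct specializations on $\mc{Y}/H$, and their cross-ratio $(\xi_2-\xi_3)/(\xi_1-\xi_3)$ is a unit. This contradicts Proposition \ref{Ptree} (iii).
\end{proof}

\appendix

\section{Consequences for fundamental groups}\label{Agroup}

Let $X$ be a curve with a smooth projective model $\mc{X}$ over $R$, and let $b\in X(K)$. The group $\Gamma=\Gal(\ol K/K)$ acts on $\Pi=\pi_1(X_{\ol K},b)$. Write $\Pi_\Gamma$ for the largest quotient of $\Pi$ on which this action is trivial.

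Then $\Pi_\Gamma=\Gal(L^{sp}/K(X))$, where $L^{sp}$ is the compositum of the function fields of the \'etale Galois covers of $X$ in which $b$ splits completely. The \'etale covers of $\mc{X}$ generate a subfield $L^{good}\subseteq L^{sp}$, and $\Gal(L^{good}/K(X))=\pi_1(\mc{X}_k)$ by \cite[X]{SGA1}. So specialization induces a surjection
\[
sp:\Pi_\Gamma\to\pi_1(\mc{X}_k),\qquad\ker(sp)=\Gal(L^{sp}/L^{good}).
\]
Using tangentially split $p$-tame covers, one obtains in the same way a surjection $sp:\Pi_\Gamma\to\pi_1(U_k)^{\text{tame}}$ for $U$ with its tangential base point. Ihara's question is whether $sp$ is injective when $e(K)<p-1$.

\begin{corollary}\label{Ckernel}
Let $K$ be any finite extension of $K_0$.
\begin{enumerate}[(i)]
\item For $U$ with its tangential base point, $\ker(sp)$ has $A_M$ as a quotient for infinitely many $M$.
\item There is a Fermat curve with good reduction, together with a $K$-rational base point, for which $\ker(sp)$ is infinite.
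\end{enumerate}
\end{corollary}

\begin{proof}
(i) The covers of Proposition \ref{Palt} give surjections $\Pi_\Gamma\to A_M$ that do not factor through $sp$. The image of $\ker(sp)$ is then a nontrivial normal subgroup of the simple group $A_M$.

(ii) Let $C$ be the elliptic curve $y^2=x^3-x$, which has good reduction. Let $\nu$ be the valuation of $K(C)$ at the generic point of its special fiber. Apply Theorem \ref{Tmain} with $\nu(\beta)<0$, and let $Z\to X$ be the resulting cover of a Fermat curve from Corollary \ref{Cihara} (ii). Let $b$ be a pole of $w$. The field $K(Z)$ contains both $K(C)$ and $K(X)$, and in it $\beta=w^m$. Extend $\nu$ to an algebraic closure of $K(Z)$.

Let $C_j\to C$ be multiplication by $2^j$. This map is \'etale on the smooth model, so every $K$-point of $C$ splits completely in it. Hence $K(Z)K(C_j)$ defines an \'etale cover of $X$ in which $b$ splits completely, and so $K(C_j)\subset L^{sp}$. The residue degree of $\nu$ in $K(C_j)/K(C)$ is $4^j$. As $K(Z)$ is finite over $K(C)$, it follows that $\nu$ has infinite residue degree in $L^{sp}/K(Z)$, and therefore in $L^{sp}/K(X)$.

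On the other hand, $\nu(w)<0$, whereas $w$ is a unit at the generic point of $\mc{X}_k$. So the center of $\nu$ on $\mc{X}$ is a closed point, with residue field $k$. Since $k$ is algebraically closed, $\nu$ splits completely in every \'etale cover of $\mc{X}$. Thus $\nu$ has residue degree $1$ in $L^{good}/K(X)$, and $L^{sp}/L^{good}$ is infinite.
\end{proof}

\end{document}
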